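# Quickest detection with social learning: the exact delay, and infinitely many thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A detector must announce a change while seeing only the actions of myopic Bayesian agents. Krishnamurthy proved that this costs at least as much as seeing their signals, and that the optimal rule can have several thresholds. We sharpen the first result to exact asymptotics for the optimal delay, both for small false-alarm probability and for rare changes. For the second, we show that with finitely many signal values the stopping set is a finite union of intervals for almost every cost. Yet even for symmetric binary signals, it has infinitely many components for generic parameters in an open set. We also strengthen the single-threshold results for phase-type change times.

## 1. Model and known results

### Model

A change occurs at a random time θ ≥ 1, with S(n) = P(θ > n) > 0 for all n. Agent k sees a private signal y_k. Given θ, the signals are independent, with law P₀ for k < θ and P₁ for k ≥ θ. These laws are distinct and mutually absolutely continuous. Put L = dP₁/dP₀ and I = E₁ log L.

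Given the first k actions, let π_k be the probability of {θ ≤ k}, let x_k = π_k/(1−π_k), and let ψ_k be the odds of {θ ≤ k+1}. Agent k+1 has private odds ψ_k L(y_{k+1}) and picks one of finitely many actions to minimize its own expected cost. Its action therefore reveals which of the intervals

$$(0,\kappa_1],\ (\kappa_1,\kappa_2],\ \dots,\ (\kappa_q,\infty)\qquad(q\ge1)$$

contains its private odds. Write κ = κ₁. If A is the set of signals that produce the observed action, then

$$1+\psi_k=(1+x_k)\frac{S(k)}{S(k+1)},\qquad x_{k+1}=\psi_k\Lambda_{k+1}=E_0[\psi_kL\mid A],\qquad \Lambda_{k+1}=\frac{P_1(A)}{P_0(A)}.\tag{1}$$

In particular, x_{k+1} lies in the revealed interval. For the *geometric prior* S(n) = (1−ε)ⁿ we have ψ_k = Cx_k, with the notation

$$Cx=\frac{x+\varepsilon}{1-\varepsilon},\qquad \eta=-\log(1-\varepsilon).$$

This is the model of [1], except that [1] assumes a finite signal alphabet and a phase-type prior.

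A detector is an almost surely finite stopping time τ of the action sequence. We use the standard identities

$$P(\tau<\theta)=E(1-\pi_\tau),\qquad E(\tau-\theta)^+=E\sum_{k<\tau}\pi_k,\qquad P(\theta\le\tau)=\varepsilon\,E\sum_{k<\tau}(1-\pi_k),\tag{2}$$

the last for the geometric prior only. Let ADD(τ) = E[τ−θ | τ ≥ θ], and let ADD\*(α) be its infimum subject to P(τ < θ) ≤ α. The Shiryaev rule [5], τ_α = inf{k : π_k ≥ 1−α}, meets this constraint.

The Bayes cost in [1], with d, f > 0 and ρ ∈ (0,1], is

$$E\Big[d\sum_{k<\tau}\rho^k\pi_k+f\rho^\tau(1-\pi_\tau)\Big].\tag{3}$$

For phase-type priors, f may depend on the phase. The *stopping set* consists of the initial beliefs at which τ = 0 is optimal; here π₀ > 0 is allowed.

### Known results

Krishnamurthy [1] gives the following.

* **Cost** (Theorem 1). The optimal cost is at least that of the classical detector, which sees the signals. The gap is not estimated.
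* **Several thresholds** (Theorem 3, Corollary 1). For symmetric binary signals and ε = 0, the stopping set consists of at most three intervals. For ρ < 1, the corresponding policy is within O(ε) of optimal.
* **One threshold** (Theorems 4 and 5). Under total positivity and invariance conditions, the stopping set is a half-space, or a convex set with a monotone boundary. That boundary is approximated by stochastic optimization.

Later accounts and extensions [2–4] exhibit disconnected stopping sets with a few thresholds. I know of no general finiteness result for ε > 0, no example with arbitrarily many thresholds, and no delay asymptotics for this model.

For the classical detector with a finite alphabet, if −n⁻¹ log S(n) → γ ∈ (0,∞), then [6; 7, Theorem 3.1]

$$\mathrm{ADD}^*_{\rm cl}(\alpha)\sim\frac{\log(1/\alpha)}{\gamma+I}\qquad(\alpha\to0).\tag{4}$$

The results of [6, 7] for dependent observations assume a positive information rate, which herding destroys.

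For a fixed state, the distinction between bounded and unbounded L is due to Smith and Sørensen [8]. The effect of the tails of L on the speed of learning is studied in [9, 10], from which I borrow the idea of following the belief along a herd. Herding with a switching state is studied in [11, 12], without a detector.

## 2. New results

**Theorem 1 (exact delay).**

**(a) Small false-alarm probability.** Suppose −n⁻¹ log S(n) → γ ∈ (0,∞), as holds for every phase-type prior of unbounded support. For all signal laws and all local costs,

$$\mathrm{ADD}^*(\alpha)\sim\frac{\log(1/\alpha)}{\gamma}\qquad(\alpha\to0).$$

A deterministic alarm time attains this rate. For finite alphabets, ρ = 1 and positive false-alarm costs, the ratio of the optimal cost (3) to the classical optimal cost tends to **1 + I/γ** as d → 0.

**(b) Bounded signals.** Take the geometric prior. Suppose ℓ = ess inf L > 0 and u = ess sup L < ∞, and put b = κ_q/ℓ. For every ε ∈ (0,1) there is K_ε ∈ [0, log(1+bu)] such that, for all α < 1/(1+bu),

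$$\Phi\le \mathrm{ADD}^*(\alpha)\le \mathrm{ADD}(\tau_\alpha)\le\Phi+\frac1{1-\alpha},\qquad \Phi=\frac{\log(1/\alpha)-K_\varepsilon}{(1-\alpha)\eta}-\frac1\varepsilon .$$

For fixed α, the delay has exact order 1/ε as ε → 0.

For a finite alphabet and two actions, put a = κ/u. Run the agents on a fixed state with prior odds a and ties broken upwards, and let Z be the first public odds outside [a,b). Then

$$K_\varepsilon\to K=\frac{E\log\frac{1+Z}{1+a}}{P(Z\ge b)}\qquad(\varepsilon\to0).$$

**(c) Unbounded signals.** Take the geometric prior, suppose ess sup L = ∞, and define

$$N_\varepsilon=\inf\{N>0:\ N\,P_1(\varepsilon NL>\kappa)\ge1\}.$$

For every α ∈ (0,1) with ess inf L < κα/(1−α),

$$\mathrm{ADD}^*(\alpha)\sim \mathrm{ADD}(\tau_\alpha)\sim N_\varepsilon\qquad(\varepsilon\to0).$$

No regularity of the tail of L is assumed.

Three examples follow by direct calculation.

* If L ∈ {u, 1/u}, there are two actions and κ = 1, then K = log u + (u + 1/u) log[(u²+1)/(u²+u)].
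* If P₁(L > s) ~ cs^{−r}, then N_ε ~ (κ^r/c)^{1/(1+r)} ε^{−r/(1+r)}.
* For a change from N(0,1) to N(μ,1), with μ > 0,
$$N_\varepsilon\sim\frac{\kappa}{\varepsilon}\exp\Big(\frac{\mu^2}{2}-\mu\sqrt{2\log(1/\varepsilon)}\Big).$$

**Corollary.** In cases (b) and (c), if I < ∞, the ratio of ADD\*(α) to the classical optimal delay tends to infinity as ε → 0.

For the geometric prior, put

$$\beta=\rho(1-\varepsilon),\qquad t=C\big((1-\beta)f/d\big).$$

Thus t is an increasing affine function of the cost ratio f/d.

**Theorem 2 (number of thresholds).** Take the geometric prior with ε > 0.

**(a)** Fix a finite-alphabet signal law, the local costs, ε and ρ. For Lebesgue-almost every t, the stopping set is a finite union of intervals.

**(b)** Take two actions and symmetric binary signals, L ∈ {u, 1/u} with u > 1. Suppose that either

1. ρ < 1, u is arbitrary, and ε < ε₀(u,ρ); or
2. ρ = 1, ε is below an absolute constant, and u > u₀(ε).

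Then there is a nonempty open set of pairs (κ,t) in which a dense G_δ subset gives a stopping set with **infinitely many connected components**. For each n, an open dense subset gives at least n components.

In (b), stopping and continuing are alternately *strictly* optimal, so no choice among optimal policies removes the thresholds. The three-interval structure at ε = 0 thus fails without bound at every small ε > 0.

The last theorem is more elementary. As in [1], P is the transition matrix of the phase-type chain, state 1 is absorbing, the other states are transient, and e₁ is the belief concentrated on state 1.

**Theorem 3 (one switching surface).**

**(a)** Suppose log L has a log-concave density under P₀, as for a Gaussian mean shift. Suppose also that no transient state jumps to state 1 with probability one. For all local and global costs, each segment from e₁ to the opposite facet meets the stopping set in a subsegment containing e₁. For the geometric prior there is thus a single threshold.

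**(b)** Let **f** be the vector of false-alarm costs and **c** = de₁ − **f** + ρP**f**. Suppose the set of beliefs at which the highest action is taken regardless of the signal is invariant under the filter and contains {π : **c**′π ≥ 0}. Then the stopping set is the polytope

$$\Big\{\pi:\ \sum_{k=0}^{n}\rho^k(P^k\mathbf c)'\pi\ge0\ \text{ for }0\le n\le n_0\Big\},$$

where n₀ is any integer with P^{n₀}**c** ≥ 0 entrywise. Such an integer exists.

The two hypotheses in (b) are the properties that [1, Theorem 5] derives from its assumptions. The boundary approximated there is therefore explicit, and total positivity is not needed to find it.

## 3. Proof of Theorem 1

In all three cases Σ E(1−π_k) = Σ S(k) < ∞. Hence π_k → 1 almost surely, and Eτ_α < ∞ by Markov's inequality.

### Part (a)

If ψ_k > κ_q, every action but the highest has Λ_{k+1} ≤ κ_q/ψ_k < 1. The highest has Λ_{k+1} ≤ 1/P₀(ψ_kL > κ_q), and this bound tends to 1 as ψ_k → ∞. So log⁺Λ_k → 0 almost surely. By (1),

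$$\log(1+x_n)\le-\log S(n)+\sum_{k\le n}\log^+\Lambda_k=\gamma n+o(n).$$

For δ ∈ (0,1), the variable W = sup_n [log(1+x_n) − (γ+δ)n] is therefore finite almost surely. It does not depend on α.

If P(τ < θ) ≤ α, then P(1−π_τ > α^{1−δ}) ≤ α^δ. Outside this event,

$$(\gamma+\delta)\tau\ge(1-\delta)\log(1/\alpha)-W.$$

So, uniformly over such τ,

$$E(\tau-\theta)^+\ge(1-o(1))\frac{1-\delta}{\gamma+\delta}\log(1/\alpha).$$

Letting δ → 0 gives the lower bound. The deterministic time min{n : S(n) ≤ α} ~ γ⁻¹ log(1/α) gives the upper bound.

For the Bayes cost, the choice α = d gives cost at most (1+o(1)) d log(1/d)/γ. Any rule that does as well has false-alarm probability O(d log(1/d)), and hence delay at least (1−o(1)) log(1/d)/γ. The optimal cost is thus asymptotic to d log(1/d)/γ. The same argument with (4) gives d log(1/d)/(γ+I) for the classical detector. ∎

### Part (b)

Put s_k = log(1+x_k) = −log(1−π_k). Its increments are bounded, and log(1+ψ_k) = s_k + η. Given the first k actions, π_{k+1} has mean ψ_k/(1+ψ_k). By Jensen's inequality, s_{k+1} − s_k has conditional mean η + i(ψ_k) for a function i ≥ 0.

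When ψ > b, the action is uninformative, so i(ψ) = 0, and the odds stay above b. Let T = inf{k : ψ_k > b}. For k ≤ T we have x_k ≤ bu. Hence T < τ_α, and optional stopping gives

$$K_\varepsilon:=E\sum_{k\ge0}i(\psi_k)=Es_T-\eta ET\in[0,\log(1+bu)].$$

Let τ have finite mean and false-alarm probability α′ ≤ α. Optional stopping and Jensen's inequality give

$$\eta E\tau=Es_\tau-E\sum_{k<\tau}i(\psi_k)\ge\log(1/\alpha')-K_\varepsilon .$$

By (2), ADD(τ) = Eτ/(1−α′) − 1/ε. The function α′ ↦ (log(1/α′) − K_ε)/(1−α′) is decreasing, so ADD(τ) ≥ Φ.

From time T on, s_k increases by exactly η per step. Thus s_{τ_α} < log(1/α) + η, and

$$\eta E\tau_\alpha\le\log(1/\alpha)+\eta-K_\varepsilon.$$

This gives the upper bound.

Until ψ_k exceeds κ/u, the actions are uninformative and π_k = 1 − (1−ε)^k. These times precede τ_α and contribute order 1/ε to Σπ_k. The delay therefore has exact order 1/ε.

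Now take a finite alphabet and two actions. Then i vanishes outside (a,b]. For small ε, every visit to (a,b] starts in (a,Ca]. Within (a,b], the upper action has probability at least c and likelihood ratio at least 1+c, for some c > 0 independent of ε. So the length of a visit has a geometric tail, uniformly in ε.

For any fixed finite signal string, the trajectory during a visit lies strictly above, and within O(ε) of, the trajectory defining Z. For small ε the two therefore take the same actions and exit at the same step, on the same side. Their transition probabilities differ by O(ε).

Consequently, uniformly in the entry point:

* a visit ends above b with probability P(Z ≥ b) + o(1);
* the sum of i over a visit has mean E log[(1+Z)/(1+a)] + o(1), by optional stopping in the limiting chain.

Exactly one visit ends above b, so the mean number of visits tends to 1/P(Z ≥ b). This proves K_ε → K. ∎

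### Part (c)

Write

$$g(\psi)=P_1(\psi L>\kappa),\qquad g_0(\psi)=P_0(\psi L>\kappa)\le\psi g(\psi)/\kappa.$$

Put N = N_ε and φ = εN = inf{ψ : ψg(ψ) ≥ ε}. The function g is positive and nondecreasing, with g(0+) = 0. Hence

$$g\le 1/N\ \text{ on }(0,\varphi),\qquad g\ge1/N\ \text{ on }(\varphi,\infty),\qquad \varphi\to0,\qquad N\to\infty.\tag{5}$$

The lowest action has Λ = (1−g)/(1−g₀), and higher actions have larger Λ. So Λ_{k+1} ≥ 1 − g(ψ_k) always.

**Lower bound.** Fix δ ∈ (0,1/2) and M > 1, and let T = inf{k : x_k ≥ M}. For ε ≤ 1/2 and k < T we have ψ_k ≤ 2M+1. Hence Λ_{k+1} ≥ λ, where

$$\lambda=\max\{\operatorname{ess\,inf}L,\ 1-g(2M+1)\}>0.$$

Choose ζ > 0 with g(ζ) ≤ δ. We claim that, for small ε and k < T,

$$\psi_{k+1}\ge\min\{\psi_k+\delta\varepsilon,\ (1-\delta)\varphi\}.$$

This follows from (5) and ψ_{k+1} ≥ ψ_kΛ_{k+1} + ε, in four cases:

* if ψ_k ≤ (1−δ)φ, then ψ_{k+1} ≥ ψ_k + δε;
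* if (1−δ)φ < ψ_k < φ, then ψ_{k+1} ≥ ψ_k;
* if φ ≤ ψ_k ≤ ζ, then ψ_{k+1} ≥ (1−δ)φ;
* if ψ_k > ζ, then ψ_{k+1} ≥ λζ ≥ φ.

Since ε = o(φ), it follows that x_k ≥ (1−2δ)φ for N/δ ≤ k < T. Using π_k = (1−π_k)x_k, (2), and P(T < θ) ≤ 1/(1+M), we obtain

$$E(\tau-\theta)^+\ge(1-2\delta)\varphi\Big[\frac{P(\theta\le\tau\wedge T)}{\varepsilon}-\frac N\delta-1\Big]\ge(1-2\delta)N\Big[P(\theta\le\tau)-\frac1{1+M}-\frac\varphi\delta-\varepsilon\Big].$$

Divide by P(θ ≤ τ) ≥ 1−α. Letting ε → 0, then M → ∞ and δ → 0, gives liminf ADD\*(α)/N ≥ 1.

**Upper bound.** Put π̄_k = ψ_k/(1+ψ_k). This is the conditional mean of π_{k+1}, and π̄_k ≥ π_k. Therefore

$$\sum_kE(\pi_{k+1}-\bar\pi_k)^2\le\sum_k\big(E\pi_{k+1}^2-E\pi_k^2\big)\le1.\tag{6}$$

By hypothesis we can choose M > (1−α)/α with P₀(L ≤ κ/M) > 0. For small ε, ψ_k ≤ M for all k < τ_α. Fix δ ∈ (0,1), and then ζ < min(κ/2, M) so small that

$$1-\frac\zeta\kappa-\frac{1+\zeta}{1+\delta}\ge\frac\delta3.$$

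We split E Σ_{k<τ_α} π_k into three ranges.

*Low range: ψ_k ≤ (1+2δ)φ.* By (2), the contribution is at most (1+2δ)N·P(θ ≤ τ_α).

*High range: ζ < ψ_k ≤ M.* Let G be the event that the next action is not the lowest. The conditional mean of (π_{k+1} − π̄_k)1_G is π̄_k(1−π̄_k)(g−g₀)(ψ_k).

The function (g−g₀)(ψ) = E₀[L−1; L > κ/ψ] is unimodal and is positive at ζ and at M. So the conditional variance of π_{k+1} is bounded below on this range, independently of ε. By (6), the expected time spent in the range is O(1).

*Middle range: (1+2δ)φ < ψ_k ≤ ζ.* Suppose the lowest action moves ψ to ψ′. If (1+δ)φ ≤ ψ ≤ ζ, then 1−Λ ≥ g − g₀ ≥ (1−ζ/κ)/N and ε ≤ ψ/((1+δ)N). Hence

$$\psi-\psi'=\frac{\psi(1-\Lambda)-\varepsilon(1+\psi)}{1-\varepsilon}\ge\frac{\delta\psi}{3N}.\tag{7}$$

If instead ψ < (1+δ)φ, then ψ′ ≤ Cψ ≤ (1+2δ)φ ≤ ζ for small ε.

Call a maximal stretch of times with ψ_k ≤ ζ a *run*. A run ends exactly at its first action other than the lowest. That action gives x_{k+1} > κ, and so

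$$\pi_{k+1}-\bar\pi_k\ge c_\kappa:=\frac{\kappa}{1+\kappa}-\frac{\kappa}{2+\kappa}.$$

Every run ends, because π_k → 1. By (6), the mean number of runs is at most c_κ⁻².

Within a run, the middle-range times form an initial segment. Summing (7) shows that Σψ_k over this segment is at most ζ + 3Nζ/δ. Also π_k ≤ ψ_k.

Adding the three ranges,

$$E(\tau_\alpha-\theta)^+\le(1+2\delta)N\,P(\theta\le\tau_\alpha)+3c_\kappa^{-2}N\zeta/\delta+O(1).$$

Divide by N·P(θ ≤ τ_α). Let ε → 0, then ζ → 0, then δ → 0. ∎

### The Gaussian example and the corollary

For Gaussian signals write φ = κ exp(−μw − μ²/2), so that g(φ) is the standard normal tail at w. The equation φg(φ) = ε gives

$$(w+\mu)^2=2\log(1/\varepsilon)+O(\log\log(1/\varepsilon)).$$

Hence w + μ = √(2 log(1/ε)) + o(1), which is the stated formula.

For the corollary, the classical odds at time n ≥ θ are at least ε∏_{k=θ}^n L(y_k). By the renewal theorem, the classical delay is O(log(1/ε)). This settles case (b).

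In case (c), I < ∞ implies P₁(L > s) = o(1/log s). If N_ε = O(log(1/ε)) along a subsequence, then 2N_ε P₁(2εN_εL > κ) → 0 along it. This contradicts the definition of N_ε. ∎

## 4. Proof of Theorem 2

### 4.1 Reduction

Let E^∞ denote expectation when all signals are drawn from P₀, while the agents still use (1). If Y ≥ 0 depends on the first k actions, then

$$E[(1-\pi_k)Y]=(1-\pi_0)(1-\varepsilon)^kE^\infty Y.$$

So (3) equals

$$(1-\pi_0)\Big[f+d(1-\varepsilon)\,E^\infty\sum_{k<\tau}\beta^k(\psi_k-t)\Big].$$

Let V(ψ) be the infimum of the last expectation when ψ₀ = ψ. Let Q be the transition operator of (ψ_k) under E^∞. Then V is the unique bounded solution of

$$V=\min(0,H),\qquad H(\psi)=\psi-t+\beta\,QV(\psi),$$

and the stopping set is {H ≥ 0}. Value iteration started from 0 has error at most βⁿt/(1−β) after n steps.

The function H is the same infimum restricted to τ ≥ 1. Hence, for t < t′,

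$$\psi-\frac t{1-\beta}\le H_t(\psi)\le\psi-t,\qquad t'-t\le H_t(\psi)-H_{t'}(\psi)\le\frac{t'-t}{1-\beta}.\tag{8}$$

### 4.2 Part (a)

By (8), there is a unique Γ(ψ) ∈ (0,ψ] with H_{Γ(ψ)}(ψ) = 0, and the stopping set is {Γ ≥ t}. This is an index of Gittins type. We show that Γ has bounded variation on each interval [1/R, R].

The points κ_j/L(y) cut (0,∞) into finitely many left-open, right-closed *cells*. On a cell, each signal acts by a map ψ ↦ C(λψ). Such a map is increasing and 1-Lipschitz in the coordinate log ψ.

Let t ≤ R and M = R/(1−β). Then |V| ≤ M, and V = min(0, ψ∧M − t + βQV). Drive chains from ψ, ψ′ ∈ [1/R, R] by the same signals, and let ν be the first time they lie in different cells. Iterating the Bellman equation up to time ν gives

$$|H_t(\psi)-H_t(\psi')|\le\frac{M}{1-\beta}\,|\log\psi-\log\psi'|+2M\,E^\infty\beta^\nu.\tag{9}$$

Taking t = Γ(ψ) and using (8), the same bound holds for |Γ(ψ) − Γ(ψ′)|.

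Fix a signal sequence. The starting points with a given itinerary of cells up to time k form an interval. Let n_k be the number of these intervals in [1/R, R]. A standard argument for piecewise contractions bounds n_k, as follows.

Choose j with β2^{1/j} < 1. Over all signal strings of length j, the j-step itineraries have only finitely many breakpoints. So there is δ > 0 such that any interval of logarithmic length at most δ splits into at most two pieces in j steps. The image of each piece again has logarithmic length at most δ. Hence n_k ≤ c·2^{k/j}, with c independent of the signals.

For any partition of [1/R, R], at most n_k consecutive pairs of points have ν = k. The sum of β^ν over consecutive pairs is thus at most cΣ(β2^{1/j})^k < ∞. By (9), Γ has bounded variation.

Write Γ = G∘v, where v is the nondecreasing variation function of Γ and G is 1-Lipschitz on a compact interval. By Banach's theorem [14], a continuous function of bounded variation takes almost every value only finitely often. For such a value t, the set {G ≥ t} is a finite union of intervals, and so is its preimage under v.

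Finally, by (8) the stopping set misses (0,t) and contains [t/(1−β), ∞). Letting R run through the integers completes the proof. ∎

### 4.3 A criterion for infinitely many thresholds

From now on the signals are symmetric binary. Put a = κ/u, b = κu and p = 1/(1+u), and define

$$U\psi=C(u\psi),\qquad D\psi=C(\psi/u).$$

A point ψ ∈ (a,b] has successors Uψ and Dψ, with probabilities p and 1−p. Every other point has the single successor Cψ. A *path* is a finite sequence of points, each a successor of the one before. We use (a,t) as parameters in place of (κ,t).

Call ψ *regular* if no path starting at ψ contains a or b. All but countably many points are regular. Uniform convergence of value iteration gives two facts:

* V and H are left-continuous and have right limits.
* At a regular point, H is jointly continuous in (ψ,a,t,ε). This includes ε = 0 when ρ < 1.

Write ΔH(ψ) = H(ψ+) − H(ψ), and define ΔV likewise. Call ψ *active* if min{H(ψ), H(ψ+)} ≤ 0.

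**Lemma 1.** Fix u, ε and ρ. Let B be an open set of pairs (a,t), and let m, m′ be constants with a < m < m′ < b throughout B. Suppose that at every point of B:

* **(G1)** H < 0 on (0,m], and H(m′) > 0.
* **(G2)** ΔH(a) < 0.
* **(G3)** There is a set A ⊇ [m,m′] such that every active point of A differs from b and has all its successors in A.
* **(G4)** From every ψ ∈ (m,m′) there are paths that lie in (0,m] after the starting point and end arbitrarily close to a.

Let O_n be the set of (a,t) ∈ B for which there are regular points z₁ < … < z_{2n} in (m,m′) with (−1)^i H(z_i) > 0. Then every O_n is open and dense in B.

By Baire's theorem, Theorem 2(b) follows once (G1)–(G4) are verified.

*Proof.* **Step 1: there are no upward jumps.** At inactive points ΔV = 0, and ΔV(a) ≤ 0 by (G2). At an active point ψ ∈ A other than a,

$$\Delta H(\psi)=\beta\,Q(\Delta V)(\psi),\tag{10}$$

and all successors lie in A. Since (ΔV)⁺ ≤ (ΔH)⁺, the finite number s = sup_A (ΔV)⁺ satisfies s ≤ βs. So ΔV ≤ 0 on A, and ΔH ≤ 0 at every active point of A.

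**Step 2: downward jumps propagate.** Let z ∈ (m,m′) be active. Suppose a path leads from z to a, with all points after z in (0,m]. Cut it at its first visit to a. The points after z lie in A and have H < 0, so Step 1 gives ΔV = ΔH at each of them. Applying (10) backwards along the path, starting from (G2), gives ΔH(z) < 0.

**Step 3: adding a sign change.** Each O_n is open, by joint continuity and the density of regular points. Also O₁ = B, by (G1), Step 1 at m, and left-continuity at m′. It remains to approximate a given (a,t) ∈ O_n by points of O_{n+1}.

Let z\* = inf{ψ > z₁ : H(ψ) > 0}, which lies in (z₁,z₂). Then H(z\*) ≤ 0 ≤ H(z\*+), so Step 1 gives H(z\*) = 0. Given δ > 0, choose a regular z ∈ (z₁,z\*) with |H(z)| < δ.

By (G4), take a path from z that comes very close to a. Let a′ be the point of this path nearest to a, and cut the path at its first visit to a′. No earlier point lies between a and a′. The shortened path is therefore also a path for the parameter a′, and it ends exactly at a′.

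We may arrange |a′−a| < δ. By joint continuity, we may also arrange that |H(z)| and |H(z+)| are less than δ at the parameters (a′,t). By (8), there is t′ ∈ (t−δ, t+δ) such that, at (a′,t′),

$$H(z)+H(z+)=0.$$

For small δ, (a′,t′) lies in B and H keeps its sign near each z_i. The point z is active, so Step 2 gives H(z) > 0 > H(z+).

Now choose points that are regular for a′: one near each z_i, and one on each side of z. They show that (a′,t′) ∈ O_{n+1}. ∎

### 4.4 Paths approach a

Put

$$\sigma=\frac{1+a}{u+a},\qquad \omega=\frac{1+2a+1/u}{u+a}.$$

**Lemma 2.** Let σ₀ ∈ (0,1) and let ω₀ be irrational. There are n and δ > 0, depending only on (σ₀,ω₀), with the following property. If ε, |σ−σ₀| and |ω−ω₀| are less than δ, and â = C^{2n+1}a satisfies

$$D\hat a<a,\qquad U\hat a\le m<m'<b,\tag{11}$$

then (G4) holds.

*Proof.* Use the coordinate ξ = η⁻¹ log[(1+ψ)/(1+a)]. In it, C is translation by 1 and (a,Ca] becomes (0,1].

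We have

$$1+DU\psi=\frac{1+\psi-\varepsilon(1-1/u)}{(1-\varepsilon)^2}.$$

So DU increases ξ by an amount between 1 and 2. For 0 ≤ ξ ≤ 2n+1, this amount is 2 − (1−1/u)/(1+a) + O_n(ε), and the derivative of DU is 1 + O(ε). The derivative of D is (1+ψ)/(u+ψ) = σ + O_n(ε).

Let w_j denote D(DU)^j in this coordinate. For ξ ∈ [0,1] and 0 ≤ j ≤ n, uniformly in u and a,

$$w_j(\xi)=w_0(0)+\sigma\xi+j\omega+O_n(\varepsilon),\qquad w_j'(\xi)=\sigma+O_n(\varepsilon).$$

Choose n so that {jω₀ : 0 ≤ j ≤ n} meets every arc of ℝ/ℤ of length σ₀/8. Then choose δ so small that:

* for each ξ, the points w_j(ξ) meet every arc of length σ₀/4;
* 2σ₀/3 ≤ w_j′ ≤ λ for some λ < 1.

Start at ψ ∈ (m,m′). Then Dψ < Db = Ua ≤ m. The affine map D has D0 > 0 and Da < a, so its iterates decrease to a fixed point below a. Apply D until the point is at most a, and then apply C until it lies in (a,Ca].

From any point of (a,Ca], condition (11) shows that each word D(DU)^j with j ≤ n traces a path in (0,m] that ends below a. Further steps of C return it to (a,Ca]. So the set Ω ⊂ (0,1] of coordinates reachable by paths of the required kind is nonempty and invariant under every w_j modulo 1.

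We show that Ω is dense, which implies (G4). It meets every arc of length σ₀/4, so its closed convex hull J ⊂ [0,1] has length at least 3/4. The arcs w_j(J) then have length at least σ₀/2, and their left endpoints meet every arc of length σ₀/4. Hence they cover the circle.

Let G be the largest length of a gap of the closure of Ω in the circle. The endpoints of each w_j(J) lie in that closure, and gaps inside w_j(J) have length at most λG. So G ≤ λG, and G = 0. ∎

### 4.5 Verification for ρ < 1

Fix u and ρ. The quantity ω is strictly increasing in a, so we can choose a₀ at which it is irrational. Put κ₀ = ua₀ and b₀ = u²a₀. Define

$$h(\psi,t)=\psi-t+\frac{\rho(1-p)}{1-\rho}\Big(\frac\psi u-t\Big),$$

and let t\* ∈ (a₀,κ₀) solve h(κ₀,t\*) = 0.

First take (a,t,ε) = (a₀,t\*,0). The points reachable from b₀ are a₀, κ₀, b₀ and ub₀, and the two extremes are absorbing. On these points the Bellman equation is solved by V(a₀) = (a₀−t\*)/(1−ρ) and V = 0 elsewhere. Hence H(b₀) = b₀ − t\* > 0.

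By left-continuity and (8), choose m′ ∈ (κ₀,b₀) and t₀ ∈ (t\*,κ₀) such that H(m′) > 0 at (a₀,t₀,0). Since h(κ₀,t₀) < 0, choose m ∈ (κ₀,m′) with h(m,t₀) < 0.

We check (G1)–(G4) for all (a,t,ε) near (a₀,t₀,0) with ε > 0.

**(G1).** The point m′ is regular at ε = 0. So H > 0 on a fixed interval [m′−δ, m′+δ] ⊂ (κ,b) for all nearby parameters.

Never stopping has value

$$\frac{1+\psi}{1-\rho}-\frac{1+t}{1-\beta}=\frac{\psi-t}{1-\rho}+O(\varepsilon).$$

Use this to bound V(Dψ), and use V(Uψ) ≤ 0. This gives H(ψ) ≤ h(ψ,t) + O(ε) < 0 on (a,m]. On (0,a] we have H ≤ a − t < 0.

**(G2).** Consider the auxiliary chain on {a₀/u, a₀, κ₀, b₀}. Its two extremes are absorbing. Its two middle states are multiplied by u or 1/u, with probabilities p and 1−p. Let v be its optimal value at a₀, with running cost ψ − t₀ and discount ρ.

This chain is a martingale, so never stopping has value (a₀−t₀)/(1−ρ). Stopping on reaching b₀ > t₀ is strictly better. Hence (1−ρ)v < a₀ − t₀.

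For any fixed number of steps, paths from ψ ∈ (a,Ca] lie strictly above, and within O(ε) of, the corresponding points a/u, a, κ, b. They therefore follow the transition rule of the auxiliary chain. By value iteration, V → v uniformly on (a,Ca] as (a,t,ε) → (a₀,t₀,0). Thus

$$\Delta H(a)=V(a+)-\big[a-t+\beta V(Ca)\big]\longrightarrow(1-\rho)v-(a_0-t_0)<0.$$

**(G3).** Take A = (0, m′/u] ∪ (κ, Cm′] ∪ (b,∞). For small ε it does not contain b, and the points of (b,∞) and [m′−δ, Cm′] are inactive. The remaining points have their successors in A:

* if ψ ≤ a, then Cψ ≤ m′/u;
* if a < ψ ≤ m′/u, then Dψ < ψ and Uψ ∈ (κ, Cm′];
* if κ < ψ < m′−δ, then Dψ ≤ m′/u and Uψ > b.

**(G4).** Apply Lemma 2 with the values of σ and ω at a₀. Condition (11) holds because Dâ → a₀/u < a₀ and Uâ → κ₀ < m.

### 4.6 Verification for ρ = 1

Take

$$B=\{|a-\sqrt2\,u|<1,\ |t-3u^2|<1\},\qquad m=2u^2,\qquad m'=u^3.$$

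As u → ∞, (σ,ω) → (2−√2, 4−2√2) uniformly on B. Take n and δ from Lemma 2 for this limit. Fix any ε < δ with (1−ε)^{−(2n+2)} < 1.4, and let u be large. Implied constants below may depend on ε.

We have Dâ = O(1) < a and Uâ ≤ 1.4u(1+a) < m, so (G4) holds. By (8), H < 0 on (0,m], and H(ψ) ≥ ψ − t/ε > 0 for ψ ≥ m′. This gives (G1), and also (G3) with A = (0,∞).

For (G2), put F = t/ε and J = V + F. Then

$$J(\psi)=\inf_\tau E^\infty\Big[\sum_{k<\tau}\beta^k\psi_k+F\beta^\tau\Big],\qquad \beta^kE^\infty(1+\psi_k)=1+\psi.$$

Stopping at the deterministic time ⌈η⁻¹ log F⌉ shows that J(ψ) = O((1+ψ) log u).

Starting from a, the states at times 0, 1 and 2 are at most Uâ < t, so continuing is optimal at those times. Since β^k E^∞ψ_k ≥ a, we get J(a) ≥ 3a.

For ψ ∈ (a,Ca], continue for two steps and use J(UUψ) ≤ F:

$$J(\psi)\le\psi+J(D\psi)+\beta p\,\big[U\psi+pF+J(DU\psi)\big].$$

Here βpUψ ≤ ψ + 1 and p²F = O(1). Both J(Dψ) and pJ(DUψ) are O(log u). Hence

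$$J(a+)\le2a+O(\log u)<3a\le J(a).$$

Since H = V near a, this is (G2). Theorem 2 is proved. ∎

## 5. Proof of Theorem 3

**(a)** We first show that, for a fixed signal, x_{k+1} is nondecreasing in ψ_k. This rests on the posterior monotonicity of Smith, Sørensen and Tian [13], whose short argument we include.

Let ψ < ψ′. If the signal gives different actions at ψ and ψ′, then by (1) the two posteriors lie in different revealed intervals, in the right order. If it gives the same action, the posteriors are the means of ψL and ψ′L conditioned on the same interval. Translates of a log-concave density are ordered by likelihood ratio, and conditioning on an interval preserves that order. So these means are ordered too.

A segment from e₁ corresponds to fixing the initial phase distribution, given no change, and varying x₀. On such a segment, S(k) = P(θ > k | θ > 0) does not depend on x₀. Neither does F(k), the expected false-alarm cost of stopping at the deterministic time k, given θ > 0.

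Given θ > k, the first k actions are independent of the phase. As in Section 4.1, the Bayes cost therefore equals

$$(1-\pi_0)\,E^\infty\Big[d\sum_{k<\tau}\rho^kS(k)x_k+\rho^\tau F(\tau)\Big].$$

Inside the expectation, running costs increase with the state, stopping costs do not depend on it, and the transitions are monotone. By backward induction, the optimal continuation cost at each finite horizon is nondecreasing in x₀.

Truncating at horizon n adds at most F(n), which tends to 0. So the same monotonicity holds with infinite horizon. If stopping is optimal at x₀, it is therefore optimal at every larger x₀. Stopping at e₁ costs nothing, so e₁ is in the stopping set.

**(b)** Up to a term that does not depend on τ, the cost is E Σ_{k<τ} ρ^k **c**′π_k, where π_k is now the full belief vector [1, Section III-A].

If **c**′π < 0, continuing is strictly better than stopping, and the inequality with n = 0 fails. Otherwise the hypotheses make all future actions uninformative, so π_k = (P′)^kπ. Stopping is then optimal exactly when every partial sum Σ_{k≤n} ρ^k(P^k**c**)′π is nonnegative.

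Every entry of P^k**c** tends to the first entry of **c**, which is d > 0. So n₀ exists. For k ≥ n₀ we have P^k**c** ≥ 0, and the inequalities with n > n₀ are redundant. ∎

## 6. Scope

Theorem 1(b) requires α < 1/(1+bu). The rare-change results assume a geometric prior, and they do not treat L bounded above but not bounded away from zero. Theorem 2(b) obtains its parameters by Baire category and does not exhibit a numerical pair with infinitely many thresholds.
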